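\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
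\newcommand{\one}{\boldsymbol 1}

\begin{document}

\title{A short proof of the optimality conditions\\
for the viscous Cahn--Hilliard equation\\
with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the first-order necessary conditions of Colli,
Gilardi and Sprekels for the boundary control of the viscous Cahn--Hilliard
equation. A change of unknowns turns the adjoint problem into a forward
Cahn--Hilliard system, and the state is never differentiated with respect to
the control. The proof covers terminal costs and $C^2$ potentials, and neither
potential has to dominate the other.
\end{abstract}

\section{Introduction}

Phase separation in a container $\Omega$ whose wall $\Gamma$ takes part in the
dynamics can be modeled by the system
\begin{gather}
 \dt y-\Delta w=0,\quad w=\dt y-\Delta y+f'(y)
 \quad\text{in }Q:=\Omega\times(0,T),\label{I1}\\
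 \dn w=0,\quad
 \dt y_\Gamma+\dn y-\Delta_\Gamma y_\Gamma+f_\Gamma'(y_\Gamma)=u
 \quad\text{on }\Sigma:=\Gamma\times(0,T),\label{I2}
\end{gather}
with $y(0)=y_0$. Here $y$ is the order parameter, $y_\Gamma$ is its trace, $w$
is the chemical potential, and $\Delta_\Gamma$ is the Laplace--Beltrami
operator. The model cases for $f$ and $f_\Gamma$ are the quartic double well on
$\mathbb R$ and the logarithmic one on $(-1,1)$. Well-posedness is studied in
\cite{GMS,CGS}, and \cite{Wu} surveys the subject.

In \cite{CGSopt}, Colli, Gilardi and Sprekels minimize the cost
\begin{align}
 J(u):={}&\frac{b_Q}2\|y-z_Q\|_{L^2(Q)}^2
 +\frac{b_\Sigma}2\|y_\Gamma-z_\Sigma\|_{L^2(\Sigma)}^2
 +\frac{b_\Omega}2\|y(T)-z_\Omega\|_{L^2(\Omega)}^2\notag\\
 &+\frac{b_\Gamma}2\|y_\Gamma(T)-z_\Gamma\|_{L^2(\Gamma)}^2
 +\frac{b_0}2\|u\|_{L^2(\Sigma)}^2,\label{cost}
\end{align}
where $y$ is the state produced by $u$, over the set
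\begin{equation}\label{Uad}
 \Uad:=\bigl\{u\in H^1(0,T;L^2(\Gamma)):\
 u_{\min}\le u\le u_{\max},\ \|\dt u\|_{L^2(\Sigma)}\le M_0\bigr\}.
\end{equation}
Their main theorem is a variational inequality for an optimal control $\bar u$
with state $\bar y$. It involves the solution of the adjoint system
\begin{gather}
 q=-\Delta p,\quad -\dt(p+q)-\Delta q+f''(\bar y)q=\varphi
 \quad\text{in }Q,\label{I3}\\
 \dn p=0,\quad -\dt q_\Gamma+\dn q-\Delta_\Gamma q_\Gamma
 +f_\Gamma''(\bar y_\Gamma)q_\Gamma=\varphi_\Gamma
 \quad\text{on }\Sigma,\label{I4}
\end{gather}
whose sources and final data come from \eqref{cost}.

Their proof has two large parts. One shows that the control-to-state mapping is
Fr\'echet differentiable, using the linearized system and a higher-order
stability estimate. The other solves \eqref{I3}--\eqref{I4} through an
equivalent decoupled problem, which requires several lemmas and a passage to
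the strong form. The second-order analysis in \cite{CFGS} builds on these
results. Later papers on related systems \cite{CS,GRS,CGSS} also differentiate
the state and then study the adjoint problem separately. In \cite{CST},
differentiability is obtained from the implicit function theorem.

We replace the two parts by the following observations.

First, \emph{the adjoint system is itself a viscous Cahn--Hilliard system, with
$\dt p$ as chemical potential}. Set $\zeta(t):=q(T-t)$ and
$\mu(t):=(\dt p)(T-t)$, and differentiate $q=-\Delta p$ in time. Then
\eqref{I3} becomes
\[
 \dt\zeta-\Delta\mu=0,\qquad
 \mu=\dt\zeta-\Delta\zeta+f''(\bar y)\zeta-\varphi,
\]
with $\bar y$ and $\varphi$ evaluated at $T-t$. This has the form \eqref{I1},
and \eqref{I4} takes the form \eqref{I2}. Hence the basic existence lemma for
Lipschitz nonlinearities, which we prove, already solves the adjoint problem.

Second, \emph{the adjoint state can be paired directly with the difference of
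two states}. This gives the increment of $J$ up to a remainder, which the basic
$L^2$ stability estimate shows to be negligible. So we do not solve the
linearized system, and we neither need nor prove the differentiability result
\cite[Thm.~4.2]{CGSopt}.

The second device is known in other settings. Ito, Kunisch and Peichl
\cite{IKP} use it for shape derivatives, and increment formulas are classical
in control theory (see \cite{CPSA} for a recent one). We have not met the first
in the literature on this problem. The closest step is in
\cite[Sect.~2]{CFGS}, where one linear lemma serves for several linearized
systems. Eliminating the chemical potential by the inverse Neumann Laplacian is
standard. The use of an abstract parabolic theorem on functions of zero mean,
and of a time weight for terminal costs, follows \cite[Sect.~5]{CGSopt}.

Section~\ref{S2} contains the statements and the tools, and Section~\ref{S3}
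the usual existence argument for minimizers. The main theorem is proved in
Sections~\ref{S4}--\ref{S6}. The well-posedness of the state system, which
\cite{CGSopt} takes from \cite{CGS}, follows from the same two lemmas and is
proved in the Appendix. Thus we rely only on textbook linear theory. As a
by-product, the hypothesis $|f'|\le\eta|f_\Gamma'|+C$ of \cite{CGSopt} can be
dropped, which answers a question raised in \cite[Sect.~2]{CGSopt}.

\section{Statement of the problem and results}\label{S2}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth open set with
boundary $\Gamma$, and let $T>0$. Put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and
$v^\Omega:=|\Omega|^{-1}\iO v$. A bold letter denotes a pair, as in
$\bv=(v,v_\Gamma)$, and $\one:=(1,1)$. We use the spaces
\begin{gather*}
 \HH:=H\times L^2(\Gamma),\qquad
 \VV:=\{\bv\in V\times H^1(\Gamma):\ v_\Gamma=v|_\Gamma\},\\
 \WW:=\VV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
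\end{gather*}
The inner product and the norm of $\HH$ are $\ip\cdot\cdot$ and $\|\cdot\|$,
and we set
\[
 a(\bz,\bv):=\iO\nabla z\cdot\nabla v
 +\iG\nabla_\Gamma z_\Gamma\cdot\nabla_\Gamma v_\Gamma,
 \qquad F(\bv):=\bigl(f'(v),f_\Gamma'(v_\Gamma)\bigr).
\]
The following assumptions hold throughout. They are implied by those of
\cite{CGSopt}.
\begin{itemize}
\item[(A1)] $-\infty\le r_-<r_+\le+\infty$, and $f,f_\Gamma\in C^2(r_-,r_+)$
 satisfy $f'',f_\Gamma''\ge-L$ for some $L\ge0$. Both $f'$ and $f_\Gamma'$ tend
 to $-\infty$ at $r_-$ and to $+\infty$ at $r_+$.
\item[(A2)] $\by_0:=(y_0,y_0|_\Gamma)\in\WW$, and $r_-<y_0<r_+$ in
 $\overline\Omega$.
\item[(A3)] In \eqref{cost}, the five coefficients are nonnegative and the four
 targets are square integrable. In \eqref{Uad}, $M_0>0$ and
 $u_{\min},u_{\max}\in L^\infty(\Sigma)$ are such that $\Uad\ne\emptyset$.
\end{itemize}

Given $\bg\in L^2(0,T;\HH)$, we call $(\by,w)$ a \emph{solution with source
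$\bg$} if
\[
 \by\in C([0,T];\HH)\cap L^2(0,T;\VV),\qquad
 t^{1/2}(\dt\by,w)\in L^2(0,T;\HH\times V),
\]
and, almost everywhere in $(0,T)$,
\begin{alignat}{2}
 &\iO\dt y\,v+\iO\nabla w\cdot\nabla v=0
 &\quad&\text{for all }v\in V,\label{CH1}\\
 &\ip{\dt\by}\bv+a(\by,\bv)=\iO wv+\ip\bg\bv
 &&\text{for all }\bv\in\VV.\label{CH2}
\end{alignat}
A \emph{state} for the control $u$ is a solution with source $(0,u)-F(\by)$
such that $\by(0)=\by_0$ and $y,y_\Gamma$ take values in a compact subset of
$(r_-,r_+)$. This is the variational form of \eqref{I1}--\eqref{I2}. The next
result, proved in the Appendix, makes $J$ well defined.

\begin{theorem}\label{Tstate}
Each $u\in\Uad$ has a unique state. There are a constant $C$ and a compact
interval $I\subset(r_-,r_+)$, both independent of $u\in\Uad$, such that $y$ and
$y_\Gamma$ take values in $I$ and
\begin{equation}\label{bounds}
 \|\by\|_{W^{1,\infty}(0,T;\HH)\cap H^1(0,T;\VV)\cap L^\infty(0,T;\WW)}
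 +\|w\|_{L^\infty(0,T;H^2(\Omega))}\le C.
\end{equation}
\end{theorem}

\begin{theorem}\label{Tmin}
The functional $J$ attains its minimum on $\Uad$.
\end{theorem}

Fix $\bar u\in\Uad$ with state $(\bar\by,\bar w)$, and define
\begin{gather*}
 \Lambda(t)\bv:=\bigl(f''(\bar y(t))\,v,\
   f_\Gamma''(\bar y_\Gamma(t))\,v_\Gamma\bigr),\\
 \bphi:=\bigl(b_Q(\bar y-z_Q),\,b_\Sigma(\bar y_\Gamma-z_\Sigma)\bigr),\qquad
 \bpsi:=\bigl(b_\Omega(\bar y(T)-z_\Omega),\,
   b_\Gamma(\bar y_\Gamma(T)-z_\Gamma)\bigr).
\end{gather*}
The operators $\Lambda(t)$ are uniformly bounded on $\HH$, while
$\bphi\in L^2(0,T;\HH)$ and $\bpsi\in\HH$. The adjoint problem of \cite{CGSopt}
reads
\begin{alignat}{2}
 &\iO qv=\iO\nabla p\cdot\nabla v
 &\quad&\text{everywhere in }[0,T],\label{A1}\\
 &-\iO\dt p\,v-\ip{\dt\bq}\bv+a(\bq,\bv)+\ip{\Lambda\bq}\bv=\ip\bphi\bv
 &&\text{a.e. in }(0,T),\label{A2}\\
 &\iO p(T)v+\ip{\bq(T)}\bv=\ip\bpsi\bv,\label{A3}
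\end{alignat}
for all $v\in V$ in \eqref{A1} and all $\bv\in\VV$ in \eqref{A2}--\eqref{A3}.
The main result consists of the following two statements.

\begin{theorem}\label{Tadj}
Problem \eqref{A1}--\eqref{A3} has exactly one solution such that
\begin{gather}
 p\in C([0,T];H^2(\Omega)),\qquad
 \bq\in C([0,T];\HH)\cap L^2(0,T;\VV),\label{R1}\\
 \rho\,(\dt p,\,p,\,\dt\bq,\,\bq)\in
 L^2\bigl(0,T;H^2(\Omega)\times H^4(\Omega)\times\HH\times\WW\bigr),\label{R2}
\end{gather}
where $\rho(t):=(T-t)^{1/2}$. If $b_\Omega=b_\Gamma=0$, then \eqref{R2} also
holds with $\rho=1$.
\end{theorem}

\begin{theorem}\label{Tmain}
If $\bar u$ minimizes $J$ on $\Uad$, then
\begin{equation}\label{VI}
 \int_\Sigma(q_\Gamma+b_0\bar u)(u-\bar u)\ge0\quad\text{for all }u\in\Uad.
\end{equation}
For $b_0>0$, this says that $\bar u$ is the $L^2(\Sigma)$-projection of
$-q_\Gamma/b_0$ onto $\Uad$.
\end{theorem}

The case $b_\Omega=b_\Gamma=0$, $\rho=1$ gives the two theorems as stated in
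\cite{CGSopt}. A weighted version for terminal costs is sketched there in a
remark.

\medskip
We close the section with our tools. Besides the trace and regularity theory for
$\Delta$ and $\Delta_\Gamma$ (see \cite{LM}), we use the following fact on the
abstract heat equation. It is \cite[Thms.~3.4 and~3.6]{Brezis} for a quadratic
functional.

\begin{itemize}
\item[(P)] \emph{Let $X\subset Y$ be Hilbert spaces with dense and continuous
embedding, and let $a$ be a symmetric, continuous, coercive bilinear form on
$X$. For $g\in L^2(0,T;Y)$ and $z_0\in Y$ there is a unique
$z\in C([0,T];Y)\cap L^2(0,T;X)$ such that $t^{1/2}z'\in L^2(0,T;Y)$,
$z(0)=z_0$, and $(z',v)_Y+a(z,v)=(g,v)_Y$ a.e.\ in $(0,T)$ for all $v\in X$.
If $z_0\in X$, then $z'\in L^2(0,T;Y)$.}
\end{itemize}

For $v\in H$, let $\NN v$ be the solution with zero mean of
$-\Delta\NN v=v-v^\Omega$, $\dn\NN v=0$. The operator $\NN$ is symmetric and
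nonnegative on $H$, and bounded from $H^j(\Omega)$ to $H^{j+2}(\Omega)$ for
$j\ge0$. Hence
\[
 \ip\bz\bv_*:=\ip\bz\bv+\iO(\NN z)\,v
\]
is an equivalent inner product on $\HH$, with norm $\|\cdot\|_*$. Let
$\HH_0:=\{\bv\in\HH:v^\Omega=0\}$ and $\VV_0:=\VV\cap\HH_0$. The form $a$ is
coercive on $\VV_0$ by the Poincar\'e and trace inequalities. Since $\VV$ is
dense in $\HH$, the projection $\bv\mapsto\bv-v^\Omega\one$ shows that $\VV_0$
is dense in $\HH_0$.

Equation \eqref{CH1} says precisely that $y^\Omega$ is constant in time and
$w-w^\Omega=-\NN\dt y$. Since $\VV=\VV_0\oplus\mathbb R\one$, it suffices to
test \eqref{CH2} by the elements of $\VV_0$ and by $\one$. Therefore
\eqref{CH1}--\eqref{CH2} is \emph{equivalent} to
\begin{gather}
 y^\Omega\text{ is constant},\qquad
 \ip{\dt\by}\bv_*+a(\by,\bv)=\ip\bg\bv
 \quad\text{for all }\bv\in\VV_0,\label{red}\\
 w=|\Omega|^{-1}\ip{\dt\by-\bg}\one-\NN\dt y.\label{w}
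\end{gather}

The letter $c$ denotes constants that depend only on the fixed data and may
differ at each occurrence.

\section{Existence of an optimal control}\label{S3}

Theorem~\ref{Tmin} follows by the direct method, as in \cite{CGSopt}. Take a
minimizing sequence $u_n$ with states $(\by_n,w_n)$. The set $\Uad$ is bounded,
closed and convex in $H^1(0,T;L^2(\Gamma))$. Along a subsequence, $u_n$
therefore converges weakly to some $u\in\Uad$, and $(\by_n,w_n)\to(\by,w)$
weakly star in the spaces of \eqref{bounds}. By Ascoli's theorem,
$\by_n\to\by$ in $C([0,T];\HH)$. All values lie in $I$, where $f'$ and
$f_\Gamma'$ are Lipschitz, so $F(\by_n)\to F(\by)$ in the same space. Passing
to the limit in \eqref{CH1}--\eqref{CH2}, we see that $(\by,w)$ is the state
for $u$. Finally, $J(u)\le\liminf J(u_n)$ by weak lower semicontinuity.\qed

\section{The control-to-state mapping}\label{S4}

All we need about this mapping is the basic energy estimate.

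\begin{lemma}\label{Lstab}
Let $(\by_i,w_i)$, $i=1,2$, be solutions with sources $\bg_i$ and the same
initial value, and let $\bxi:=\by_1-\by_2$. Suppose that
$\ip{\bg_1-\bg_2}\bxi\le L\|\bxi\|^2+\kappa\|\bxi\|$ a.e., where
$0\le\kappa\in L^1(0,T)$. Then
\[
 \|\bxi(t)\|+\|\bxi\|_{L^2(0,t;\VV)}\le c\int_0^t\kappa
 \quad\text{for all }t\in[0,T],
\]
with $c$ depending only on $\Omega$, $T$ and $L$.
\end{lemma}

\begin{proof}
Since $\xi^\Omega=0$, we may test the difference of the equations \eqref{red}
by $\bxi$. This gives
\[
 \frac12\|\bxi(t)\|_*^2+\int_0^t a(\bxi,\bxi)
 \le\int_0^t\bigl(L\|\bxi\|^2+\kappa\|\bxi\|\bigr).
\]
With $S:=\max_{[0,t]}\|\bxi\|$, Gronwall's lemma yields
$S^2+\|\bxi\|_{L^2(0,t;\VV)}^2\le cS\int_0^t\kappa$, and the claim follows.
\end{proof}

By (A1), the states of $u_1,u_2\in\Uad$ satisfy the hypothesis with
$\kappa=\|u_1-u_2\|_{L^2(\Gamma)}$. Thus
\begin{equation}\label{lip}
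 \|\by_1-\by_2\|_{C([0,T];\HH)}\le c\,\|u_1-u_2\|_{L^2(\Sigma)}.
\end{equation}

\section{The adjoint problem}\label{S5}

We first solve the forward system with a Lipschitz nonlinearity.

\begin{lemma}\label{Lex}
Let $G:(0,T)\times\HH\to\HH$ be Lipschitz in its second variable, uniformly in
$t$, with $G(\cdot,\bv)\in L^2(0,T;\HH)$ for all $\bv\in\HH$. For every initial
value in $\HH$ there is a unique solution $(\by,w)$ with source
$\bg=G(\cdot,\by)$. It satisfies
\begin{equation}\label{ell}
 \|\by\|_\WW+\|w\|_{H^2(\Omega)}
 \le c\,\bigl(\|\dt\by\|+\|\by\|_\VV+\|\bg\|\bigr)\quad\text{a.e. in }(0,T),
\end{equation}
with $c$ depending only on $\Omega$. If $\by(0)\in\VV$, then
$\dt\by\in L^2(0,T;\HH)$.
\end{lemma}

\begin{proof}
Suppose first that $\bg$ is given. By Riesz's theorem, \eqref{red} is an
equation of the type in (P) for $\by-y(0)^\Omega\one$, with $X=\VV_0$ and
$Y=(\HH_0,\ip\cdot\cdot_*)$. This yields a unique $\by$, with the asserted
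regularity of $\dt\by$, and \eqref{w} yields $w$.

For $\bz\in C([0,T];\HH)$, let $\mathcal T\bz$ be the function $\by$ so obtained
from $\bg=G(\cdot,\bz)$. By Lemma~\ref{Lstab},
\[
 \|(\mathcal T\bz_1-\mathcal T\bz_2)(t)\|\le c\int_0^t\|\bz_1-\bz_2\|.
\]
Hence a power of $\mathcal T$ is a contraction of $C([0,T];\HH)$, and
$\mathcal T$ has a unique fixed point.

The bound for $w$ in \eqref{ell} is read off from \eqref{w}. The bound for
$\by$ is the usual elliptic bootstrap. At a fixed time, \eqref{CH2} states that
$a(\by,\cdot)=\ip\bk\cdot$ on $\VV$, where $\bk:=(w,0)+\bg-\dt\by\in\HH$. Test
functions supported in $\Omega$ give $-\Delta y=k$, so that
$\dn y\in H^{-1/2}(\Gamma)$. Green's formula then gives
\[
 -\Delta_\Gamma y_\Gamma=k_\Gamma-\dn y.
\]
Thus $y_\Gamma\in H^{3/2}(\Gamma)$, and $y\in H^2(\Omega)$ by regularity for the
Dirichlet problem. Now $\dn y\in L^2(\Gamma)$, whence
$y_\Gamma\in H^2(\Gamma)$. The estimates attached to these steps combine to
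$\|\by\|_\WW\le c(\|\bk\|+\|\by\|_\VV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tadj}]
Let $p_T\in H^2(\Omega)$ solve $p_T-\Delta p_T=\psi$, $\dn p_T=0$, and put
$\bq_T:=(\psi-p_T,\psi_\Gamma)$. Condition \eqref{A3} means that
$(p+q)(T)=\psi$ and $q_\Gamma(T)=\psi_\Gamma$. Together with \eqref{A1} at time
$T$, it is therefore equivalent to
\[
 p(T)=p_T,\qquad \bq(T)=\bq_T.
\]
Once \eqref{A1} holds at time $T$, it holds at all times if and only if its
time derivative does. Set
\[
 \bzeta(t):=\bq(T-t),\qquad \mu(t):=(\dt p)(T-t),\qquad
 G(t,\bv):=\bphi(T-t)-\Lambda(T-t)\bv.
\]
Then the derivative of \eqref{A1} and equation \eqref{A2} read
\[
 \iO\dt\zeta\,v+\iO\nabla\mu\cdot\nabla v=0,\qquad
 \ip{\dt\bzeta}\bv+a(\bzeta,\bv)=\iO\mu v+\ip{G(\cdot,\bzeta)}\bv.
\]
These are \eqref{CH1}--\eqref{CH2}. So a pair $(p,\bq)$ in the class
\eqref{R1}--\eqref{R2} solves the adjoint problem if and only if $p(T)=p_T$ and
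$(\bzeta,\mu)$ is the solution given by Lemma~\ref{Lex} with
$\bzeta(0)=\bq_T$. This proves uniqueness.

For existence, take that solution and define
\[
 \bq(T-t):=\bzeta(t),\qquad p(T-t):=p_T-\int_0^t\mu.
\]
The integral converges at $0$ in $H^2(\Omega)$, at least as an improper one.
Indeed, by \eqref{w}, $\mu$ is the time derivative of a function in
$C([0,T];H^2(\Omega))$. Thus \eqref{R1} holds. Lemma~\ref{Lex} gives \eqref{R2}
for $\dt p$, $\dt\bq$ and $\bq$. It then holds for $p$ too, since \eqref{A1}
yields $p=p^\Omega+\NN q$. If $b_\Omega=b_\Gamma=0$, then $\bq_T=0\in\VV$, and
the same lemma gives these properties with $\rho=1$.
\end{proof}

\section{Necessary optimality conditions}\label{S6}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Fix $u\in\Uad$ and put $h:=u-\bar u$. For $0<\varepsilon\le1$, let $(\by,w)$ be
the state for $\bar u+\varepsilon h\in\Uad$, and set
\[
 \bxi:=\by-\bar\by,\qquad \eta:=w-\bar w,\qquad
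 \bR:=F(\by)-F(\bar\by)-\Lambda\bxi.
\]
By \eqref{lip}, $\|\bxi\|_{C([0,T];\HH)}=O(\varepsilon)$. Expanding the squares
in \eqref{cost}, we find
\begin{equation}\label{exp}
 0\le J(\bar u+\varepsilon h)-J(\bar u)
 =\int_0^T\ip\bphi\bxi+\ip\bpsi{\bxi(T)}
 +\varepsilon b_0\int_\Sigma\bar uh+O(\varepsilon^2).
\end{equation}

Test \eqref{A1} by $\eta$ and the difference of the equations \eqref{CH1} by
$p$. This gives $\iO\eta q=\iO\nabla p\cdot\nabla\eta=-\iO p\,\dt\xi$. Hence
the difference of the equations \eqref{CH2}, tested by $\bq$, reads
\[
 \iO p\,\dt\xi+\ip{\dt\bxi}\bq+a(\bxi,\bq)+\ip{\Lambda\bxi}\bq
 =\varepsilon\iG hq_\Gamma-\ip\bR\bq.
\]
Subtract \eqref{A2} with $\bv=\bxi$. Since $a$ and $\Lambda$ are symmetric,
\[
 \frac d{dt}\Bigl(\iO p\,\xi+\ip\bq\bxi\Bigr)+\ip\bphi\bxi
 =\varepsilon\iG hq_\Gamma-\ip\bR\bq.
\]
The function in parentheses is continuous on $[0,T]$ and locally absolutely
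continuous on $[0,T)$. It vanishes at $0$, and by \eqref{A3} it equals
$\ip\bpsi{\bxi(T)}$ at $T$. Integrating and inserting the result in
\eqref{exp}, we obtain
\begin{equation}\label{inc}
 0\le\varepsilon\int_\Sigma(q_\Gamma+b_0\bar u)h
 -\int_0^T\ip\bR\bq+O(\varepsilon^2).
\end{equation}

Let $\omega$ be a bounded modulus of continuity for $f''$ and $f_\Gamma''$ on
$I$. By the mean value theorem, $|R|\le\omega(|\xi|)\,|\xi|$. Therefore
\[
 \int_Q|Rq|\le\|\xi\|_{L^2(Q)}\,\|\omega(|\xi|)\,q\|_{L^2(Q)}=o(\varepsilon).
\]
Indeed, the first factor is $O(\varepsilon)$, and the second tends to $0$ by
dominated convergence, because $\xi\to0$ in measure. The same argument applies
to $\int_\Sigma|R_\Gamma q_\Gamma|$. Dividing \eqref{inc} by $\varepsilon$ and
letting $\varepsilon\searrow0$ gives \eqref{VI}.
\end{proof}

\appendix
\section{Appendix: the state system}

We derive Theorem~\ref{Tstate} from Lemmas~\ref{Lstab} and~\ref{Lex}, whose
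proofs did not use it. The ingredients are familiar: time translations as in
\cite{Brezis}, an $L^1$ bound on the nonlinearity as in \cite{MZ,GMS}, and the
maximum principle.

Uniqueness follows from Lemma~\ref{Lstab} with $\kappa=0$ and from \eqref{w}.
For existence, use (A1)--(A2) to fix
$I_0=[\alpha_0,\beta_0]\subset(r_-,r_+)$, containing $y_0(\overline\Omega)$ in
its interior, such that $f'$ and $f_\Gamma'$ are negative on $(r_-,\alpha_0]$
and positive on $[\beta_0,r_+)$. Consider any $I=[\alpha,\beta]$ with
$I_0\subset I\subset(r_-,r_+)$, let $P$ be the projection of $\mathbb R$ onto
$I$, and put
\[
 F_I(\bv):=\bigl(f'(Pv),f_\Gamma'(Pv_\Gamma)\bigr).
\]
This map is Lipschitz on $\HH$, and $F_I+L\,\mathrm{Id}$ is monotone. For
$u\in\Uad$, Lemma~\ref{Lex} gives a solution $(\by,w)$ with $\by(0)=\by_0$ and
source $\bh-F_I(\by)$, where $\bh:=(0,u)$. In the next two steps, the constants
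depend neither on $I$ nor on $u$.

\medskip\noindent\textbf{First estimate.}
For $t<0$, set $(\by,w)(t):=(\by_0,0)$ and
\[
 \bh(t):=\bigl(-\Delta y_0,\ \dn y_0-\Delta_\Gamma(y_0|_\Gamma)\bigr)
 +F(\by_0)\in\HH.
\]
Then \eqref{CH1}--\eqref{CH2} hold with source $\bh-F_I(\by)$ for negative
times as well. For $0<s<T$, apply Lemma~\ref{Lstab} to the solution and its
translate by $s$, both of which start from $\by_0$. We get
\[
 \|\by-\by(\cdot-s)\|_{L^\infty(0,T;\HH)\cap L^2(0,T;\VV)}
 \le c\int_0^T\|\bh(t)-\bh(t-s)\|\,dt\le cs.
\]
The last inequality holds because the integrand is bounded on $(0,s)$, while
its integral over $(s,T)$ is at most $sT^{1/2}M_0$. Consequently,
\begin{equation}\label{first}
 \|\by\|_{W^{1,\infty}(0,T;\HH)\cap H^1(0,T;\VV)}\le c.
\end{equation}

\medskip\noindent\textbf{Second estimate.}
Let $m:=y_0^\Omega$ and $\delta:=\min\{m-\alpha_0,\beta_0-m\}>0$. Both
$\gamma=f'\circ P$ and $\gamma=f_\Gamma'\circ P$ satisfy
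\[
 \delta|\gamma(r)|\le\gamma(r)(r-m)+c\quad\text{for all }r\in\mathbb R.
\]
Outside $I_0$ this follows from the sign of $\gamma$, and on $I_0$ the function
$\gamma$ is bounded and independent of $I$. Testing \eqref{red} by $\by-m\one$
and using \eqref{first}, we get $\ip{F_I(\by)}{\by-m\one}\le c$, hence
$|\ip{F_I(\by)}\one|\le c$ a.e.\ in $(0,T)$. Now \eqref{w} and \eqref{first}
bound $w$ in $L^\infty(0,T;H^2(\Omega))$. Since
$H^2(\Omega)\subset L^\infty(\Omega)$, there is a constant $K$, independent of
$I$ and $u$, such that $|w|\le K$ in $Q$ and $|u|\le K$ on $\Sigma$.

\medskip\noindent\textbf{Conclusion.}
By (A1), we can choose $I$ so that $f'$ and $f_\Gamma'$ are at least $K$ at
$\beta$ and at most $-K$ at $\alpha$. Testing \eqref{CH2} by
$\bv:=((y-\beta)^+,(y_\Gamma-\beta)^+)\in\VV$ gives
\[
 \frac12\frac d{dt}\|\bv\|^2+a(\bv,\bv)
 =\iO\bigl(w-f'(\beta)\bigr)v+\iG\bigl(u-f_\Gamma'(\beta)\bigr)v_\Gamma\le0.
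\]
Since $\bv(0)=0$, we have $y,y_\Gamma\le\beta$. In the same way,
$y,y_\Gamma\ge\alpha$. Thus $F_I(\by)=F(\by)$, and $(\by,w)$ is a state for
$u$. Its source is bounded uniformly in $u$, so \eqref{ell} and \eqref{first}
give \eqref{bounds}.\qed

\end{document}
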